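\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\title[On the two-dimensional Mazo limit]{On the two-dimensional Mazo limit for Gaussian Gabor systems and the minimum distance beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finite sums of time-frequency shifts of a Gaussian with coefficients from a finite constellation. From the critical density on, these shifts have no lower Riesz bound. We prove that the minimum distance between such signals can nevertheless equal that of an isolated pulse, up to a density strictly larger than 1. In this range we characterize the lattices for which it does. This establishes Mazo's faster-than-Nyquist phenomenon for Gaussian pulses packed in both time and frequency. We also show that on every separated set of upper density $D\ge1$ the minimum distance is positive, and that it equals $N^{1-D+o(1)}$ for the $N\times N$ square constellation.
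\end{abstract}

\maketitle

\section{Introduction and notation}
\subsection{Introduction}

In 1975, Mazo \cite{Maz75} observed that binary sinc pulses can be sent about 25\% faster than the Nyquist rate before the minimum distance between signals begins to drop. Proofs were given by Mazo and Landau \cite{MazLan88} and by Hajela \cite{Haj90}. Rusek and Anderson \cite{RusAnd05} raised the same question for pulses packed in time and in frequency, that is, for Gabor systems. They called the threshold the \emph{two-dimensional Mazo limit} and located it numerically, by searching through error events (see also \cite{AndRusOwa13}, \cite{RusAnd09}).

A finite search bounds the minimum distance from above. A lower bound has to cover planar error events of every size and shape. We prove such bounds for the Gaussian, whose time-frequency shifts we write as
\[
 g_z(t)=2^{1/4}e^{-\pi i x\omega}e^{2\pi i\omega t}e^{-\pi(t-x)^2},\qquad z=x+i\omega\in\C .
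\]
A \emph{constellation} is a finite set $\cA\subset\C$ with at least two points, scaled so that the least distance between its points is 1. Its diameter is always denoted by $A$. The standard example is $\cQ_N=\{j+ik\mid j,k=0,\dots,N-1\}$. For $\Lambda\subset\C$, the \emph{minimum distance} is
\[
 d(\Lambda,\cA)=\inf\Big\{\Big\|\sum_{\lambda\in\Lambda}e_\lambda g_\lambda\Big\|\ \Big|\ e:\Lambda\to\cA-\cA\text{ finitely supported},\ e\ne0\Big\}.
\]
An error in one symbol shows that $d(\Lambda,\cA)\le1$. The question is when equality holds. The usual source of lower bounds is the following result \cite{Sei92}, \cite{SeiWal92}.

\begin{theorem*}[Seip, Wallst\'en]
For a separated set $\Lambda$, the system $(g_\lambda)_{\lambda\in\Lambda}$ is a Riesz sequence if and only if the upper Beurling density of $\Lambda$ is less than $1$.
\end{theorem*}

Above density 1, therefore, any lower bound must use the restriction on the coefficients. We are not aware of an earlier proof that $d(\Lambda,\cA)=1$ for a lattice in this range. Let $\ell(\Lambda)$ be the length of a shortest non-zero vector of a lattice $\Lambda$, and put
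\[
 \ell_*=\sqrt{2\log 2/\pi}=0.664\ldots
\]

\begin{theorem}[{\bf Main result}]\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $\cA$ be a constellation and let $\Lambda$ be a lattice of density $\delta\le1+c_0/\log(2A)$. Then
\[
 d(\Lambda,\cA)=1\qquad\text{if and only if}\qquad \ell(\Lambda)\ge\ell_* .
\]
\end{theorem}

For a lattice $\Gamma$ of density 1, the Mazo limit is
\[
 \delta_*(\Gamma,\cA)=\inf\{\delta>0\mid d(\delta^{-1/2}\Gamma,\cA)<1\}.
\]
By Theorem~\ref{thm:main}, it exceeds the critical density precisely when $\ell(\Gamma)>\ell_*$, whatever the constellation. This covers the square and the hexagonal lattice. Moreover, $\delta_*(\Gamma,\cA)=\ell(\Gamma)^2/\ell_*^2$ whenever this number is less than $1+c_0/\log(2A)$.

Our second result concerns arbitrary densities and needs no lattice structure.

\begin{theorem}\label{thm:exp}
Let $\Lambda$ be a separated set of upper Beurling density $D\ge1$.
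\begin{enumerate}
\item[(i)] For every $\beta>D$ there is $c(\Lambda,\beta)>0$ such that $d(\Lambda,\cA)\ge c(\Lambda,\beta)A^{1-\beta}$ for all constellations $\cA$.
\item[(ii)] For $N\ge3$ we have $d(\Lambda,\cQ_N)\le 90D^2e^{2D}(\log N)^3N^{1-D}$.
\end{enumerate}
In particular, $d(\Lambda,\cQ_N)=N^{1-D+o(1)}$ as $N\to\infty$.
\end{theorem}

After division by the amplitude, the distance is $N^{-D+o(1)}$. An orthonormal system of density 1 carrying the same number of bits with a square constellation has the same exponent. Part (ii) also shows that the range in Theorem~\ref{thm:main} is optimal up to a factor $\log\log A$. We do not compute $c_0$, and we do not determine the Mazo limit of the square lattice itself (see Remark~\ref{rem:limit}).

Several ingredients have earlier sources. Isolating an extreme coefficient by a logarithmic integral is familiar from the one-dimensional problem \cite{Maz75}. Its half-plane version is the prediction theory of Helson and Lowdenslager \cite{HelLow58}. Bounded coefficients are combined with complex analysis, in one dimension, by Borwein and Erd\'elyi \cite{BorErd97}. The singular weight in Sec.~\ref{sec:beyond} is due to Berndtsson and Ortega-Cerd\`a \cite{BerOrt95}.

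We fix notation in Sec.~\ref{sec:not}. Sec.~\ref{sec:pre} collects the classical tools, proves three auxiliary lemmas and explains the strategy. Theorem~\ref{thm:main} is proved in Sec.~\ref{sec:proof}. Parts (ii) and (i) of Theorem~\ref{thm:exp} are proved in Sec.~\ref{sec:fail} and Sec.~\ref{sec:beyond}, respectively.

\subsection{Notation}\label{sec:not}
Norms without an index are $L^2$-norms, and inner products are linear in the first argument. The unit circle $\T$ carries normalized measure, $dz$ is area measure, and $B(z,R)$ is an open disc. The upper Beurling density of $\Lambda$ is $\limsup_{R\to\infty}\sup_z\#(\Lambda\cap B(z,R))/(\pi R^2)$.

We put $\rho(z)f(t)=e^{-\pi ix\omega}e^{2\pi i\omega t}f(t-x)$, so that $\rho(z)g_w$ is a unimodular multiple of $g_{z+w}$. A Gaussian integral gives
\begin{equation}\label{eq:gram}
 \langle g_w,g_z\rangle=e^{\pi w\bar z-\pi|w|^2/2-\pi|z|^2/2},\qquad |\langle g_w,g_z\rangle|=e^{-\pi|z-w|^2/2}.
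\end{equation}
An \emph{event} is a finitely supported sequence $e\ne0$ with $1\le|e_\lambda|\le A$ on its support. Its signal is $s=\sum e_\lambda g_\lambda$. We prove all lower bounds for events, so the phases of the coefficients may be changed freely. In particular, an event may be translated.

By \eqref{eq:gram}, rotating a lattice does not change its Gram matrix. We rotate a shortest vector onto the frequency axis. A lattice of density $\delta$ with $\ell=\ell(\Lambda)$ then consists of the points
\begin{equation}\label{eq:lattice}
 \lambda_{j,l}=\ell\big(rj+i(l+\sigma j)\big),\quad j,l\in\Z,\qquad\text{where}\quad r=\frac1{\delta\ell^2}\ge\frac{\sqrt3}2,\quad|\sigma|\le\frac12 .
\end{equation}
We call $(r,\sigma)$ the \emph{shape} of $\Lambda$. The lattice of the same shape and density 1 is $\Gamma=\sqrt\delta\,\Lambda$. We set $q=e^{-\pi\ell^2/2}$, so that $\ell\ge\ell_*$ means $q\le1/2$.

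The points with a fixed $j$ form a \emph{column}. We order $\Lambda$ lexicographically in $(j,l)$ and write $\Lambda_+=\{\lambda\ge0\}$. The first and the last point of a finite support are $\lambda^-$ and $\lambda^+$. The difference of their column indices is the \emph{width} of the support.

\section{Preliminaries}\label{sec:pre}
\subsection{Results from Gabor analysis and complex analysis}
Put $Vf(z)=\langle g_z,f\rangle$. We call a function $H$ \emph{weighted entire} if $H(z)e^{\pi|z|^2/2}$ is entire. The first lemma restates the unitarity of the Bargmann transform \cite[Chap.~3.4]{Gro01}.

\begin{lemma}\label{lem:barg}
The map $V$ is a conjugate-linear isometry from $L^2(\R)$ onto the space of weighted entire functions in $L^2(\C)$.
\end{lemma}

If $H$ is weighted entire, then $H(w+\xi)\langle g_w,g_{w+\xi}\rangle$ is the product of $e^{-\pi|\xi|^2}$ and an entire function of $\xi$. The mean value property gives
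\begin{equation}\label{eq:mean}
 \int_{B(w,R)}H(z)\langle g_w,g_z\rangle\,dz=(1-e^{-\pi R^2})H(w).
\end{equation}

We also use two classical theorems, see \cite{Sim05} and \cite{Hor90}.

\begin{lemma}[Szeg\H o]\label{lem:szego}
Let $W$ be positive and continuous on $I=[-1/2,1/2]$. Then
\[
 \inf_P\int_I|P|^2W\,du=\exp\int_I\log W\,du,
\]
where $P$ runs through the trigonometric polynomials $1+\sum_{k\ge1}P_ke^{2\pi iku}$.
\end{lemma}

Hence $\int_I|E|^2W\ge|c|^2\exp\int_I\log W$ whenever $c$ is the first or the last non-zero coefficient of a trigonometric polynomial $E$.

\begin{lemma}[H\"ormander]\label{lem:hor}
Let $\phi$ be subharmonic on $\C$, with $\Delta\phi\ge c>0$ in the sense of distributions. Let $h\in C_c^\infty(\C)$ satisfy $\int|h|^2e^{-2\phi}<\infty$. Then $\bar\partial Y=h$ has a smooth solution with $\int|Y|^2e^{-2\phi}\le(2/c)\int|h|^2e^{-2\phi}$.
\end{lemma}

\subsection{Theta functions}
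Let $\Lambda$ be as in \eqref{eq:lattice} and put $\zeta=r+i\sigma$. The unitary operator $U_\delta f(u)=\ell^{-1/2}e^{-\pi i\sigma\delta u^2}f(u/\ell)$ satisfies
\begin{equation}\label{eq:U}
 U_\delta g_{\lambda_{j,l}}(u)=c_{j,l}\,e^{2\pi ilu}\gamma_\delta(u-j/\delta),\qquad\gamma_\delta(u)=(2r\delta)^{1/4}e^{-\pi\delta\zeta u^2},
\end{equation}
with $|c_{j,l}|=1$ and $c_{0,0}=1$. Thus, for coefficients supported in the columns $0,\dots,J$,
\begin{equation}\label{eq:Us}
 U_\delta s(u)=\sum_{j=0}^JE_j(u)\gamma_\delta(u-j/\delta),\qquad E_j(u)=\sum_lc_{j,l}\,e_{\lambda_{j,l}}e^{2\pi ilu}.
\end{equation}

The Zak transform $Zf(u,w)=\sum_nf(u+n)w^n$ is unitary from $L^2(\R)$ onto $L^2(I\times\T)$. For $\gamma=\gamma_1$ and all real $u$, the Jacobi triple product gives
\begin{equation}\label{eq:triple}
 Z\gamma(u,w)=(2r)^{1/4}e^{-\pi\zeta u^2}\,\Pi\prod_{n\ge1}(1+a_nw)(1+b_n/w),
\end{equation}
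where
\[
 a_n=e^{-\pi\zeta(2n-1+2u)},\qquad b_n=e^{-\pi\zeta(2n-1-2u)},\qquad\Pi=\prod_{n\ge1}(1-e^{-2\pi\zeta n}).
\]
Since $r\ge\sqrt3/2$, we have $e^{-\pi r}\le0.066$. The inequality $-\log(1-y)\le y/(1-y)$ then yields
\begin{equation}\label{eq:small}
 2\log|\Pi|\ge-0.009,\qquad 2\int_1^\infty\log(1-e^{-\pi rv})\,dv\ge-\frac2{\pi r}\cdot\frac{0.066}{0.934}\ge-0.052 .
\end{equation}

\subsection{Auxiliary results and proof strategy}
We begin with a single column. The computation is the one behind the Rogers--Szeg\H o polynomials \cite[Chap.~1.6]{Sim05}.

\begin{lemma}\label{lem:column}
If $\ell\ge\ell_*$, then every event of width $0$ satisfies $\norm s\ge1$.
\end{lemma}
\begin{proof}
This is clear for a single point. Otherwise, let the support run from $l=0$ to $l=n\ge1$. After a change of phases, the Gram matrix of these $n+1$ points is $(q^{(k-l)^2})_{k,l}$. By Vandermonde's formula, its determinant is $\Delta_n=\prod_{0\le k<l\le n}(1-q^{2(l-k)})$. With $\Delta_{-1}=1$ we have
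\[
 \Delta_n/\Delta_{n-1}=p_n:=\prod_{k=1}^n(1-q^{2k}).
\]
Project the two end vectors onto the orthogonal complement of the inner ones. The Gram matrix of the projections has both diagonal entries equal to $p_{n-1}$, and its determinant is $\Delta_n/\Delta_{n-2}=p_{n-1}^2(1-q^{2n})$. Its least eigenvalue is therefore $\mu_n=p_{n-1}(1-q^n)$, and $\norm s^2\ge2\mu_n$. For $q\le1/2$,
\[
 \mu_{n+1}/\mu_n=1+q^n(1-q-q^{n+1})\ge1 .
\]
Hence $\norm s^2\ge2\mu_1=2(1-q)\ge1$.
\end{proof}

At the critical density, each end of an event of positive width contributes more than $1/2$.

\begin{lemma}\label{lem:critical}
Let $\delta\le1$ and $r\le5/2$. Every finitely supported sequence $e$ of positive width satisfies
\[
 \norm s^2\ge0.52\,\big(|e_{\lambda^-}|^2+|e_{\lambda^+}|^2\big).
\]
\end{lemma}
\begin{proof}
First let $\delta=1$, and let the extreme columns be $0$ and $J\ge1$. By \eqref{eq:Us},
\[
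 \norm s^2=\int_I\int_\T\Big|\sum_{j=0}^JE_j(u)w^j\Big|^2|Z\gamma(u,w)|^2\,dw\,du .
\]
For $u\in I$, the largest of the numbers $|a_n|,|b_n|$ is $y=e^{-\pi r(1-2|u|)}\le1$. We keep the corresponding factor of \eqref{eq:triple} and bound the others by the triangle inequality. This gives $|Z\gamma(u,w)|^2\ge K(u)|1+ye^{i\vartheta}w|^2$, with $\vartheta=\vartheta(u)$ real and
\[
 K(u)=\sqrt{2r}\,e^{-2\pi ru^2}|\Pi|^2\prod_{n\ge1}\big(1-e^{-\pi r(2n-1+2|u|)}\big)^2\big(1-e^{-\pi r(2n+1-2|u|)}\big)^2 .
\]
The remaining quadratic form is tridiagonal and diagonally dominant:
\begin{align*}
 \int_\T\Big|\sum_{j}E_jw^j\Big|^2|1+ye^{i\vartheta}w|^2dw
 &\ge(1+y^2)\sum_{j=0}^J|E_j|^2-y\sum_{j=0}^{J-1}\big(|E_j|^2+|E_{j+1}|^2\big)\\
 &\ge(1-y+y^2)\big(|E_0|^2+|E_J|^2\big).
\end{align*}
By Lemma~\ref{lem:szego}, it suffices to show that $W=K\cdot(1-y+y^2)$ has geometric mean at least $0.52$. We have
\[
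 \int_I\log K\,du=\frac12\log(2r)-\frac{\pi r}6+2\log|\Pi|+2\int_1^\infty\log(1-e^{-\pi rv})\,dv .
\]
Since $1-y+y^2=(1+y^3)/(1+y)\le1$, we also have
\[
 \int_I\log(1-y+y^2)\,du\ge\frac1{\pi r}\int_0^1\log\frac{1+y^3}{1+y}\,\frac{dy}y=\frac1{\pi r}\Big(\frac{\pi^2}{36}-\frac{\pi^2}{12}\Big)=-\frac\pi{18r}.
\]
The function $\frac12\log(2r)-\frac{\pi r}6-\frac\pi{18r}$ is concave. It exceeds $-0.381$ at $r=\sqrt3/2$ and $-0.575$ at $r=5/2$. With \eqref{eq:small} we obtain $\int_I\log W\ge-0.636>\log0.52$.

For $\delta<1$ we change the density by a Gaussian multiplier, as in \cite[Lem.~2.7]{HouZha26}. Let $S\subset\Gamma$ be a finite set of positive width, and let $G_t$ be the Gram matrix of $(g_{\sqrt t\lambda})_{\lambda\in S}$. We have shown that $G_1-0.52X$ is positive semidefinite, where $X$ is the diagonal projection onto the first and the last point of $S$. By \eqref{eq:gram}, the entrywise product of this matrix with $G_{1/\delta-1}$ is $G_{1/\delta}-0.52X$. Schur's product theorem finishes the proof.
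\end{proof}

The last lemma provides a localized vector which reads off the first coefficient of an event. It is essential that its squared norm is less than 2.

\begin{lemma}\label{lem:test}
There are absolute constants $C,\eta>0$ with the following property. For every lattice $\Gamma$ of density $1$ with $r\le5/2$, there is $f\in L^2(\R)$ such that
\begin{gather*}
 Vf(0)=1,\qquad Vf=0\ \text{ on }\Gamma_+\setminus\{0\},\qquad\norm f^2\le1.8,\\
 |Vf(x+i\omega)|\le Ce^{-\eta|x|}(1+|\omega|)^{-2}.
\end{gather*}
\end{lemma}
\begin{proof}
For $u<1/2$ put
\[
 \Psi(u,w)=\frac{e^{\pi\zeta u^2}}{(2r)^{1/4}\,\Pi}\prod_{n\ge1}\frac{1+\overline{b_n}\,w}{1+b_n/w}=\sum_{n\in\Z}\psi_n(u)w^{-n}.
\]
This function is smooth in $u$ and holomorphic for $|w|>|b_1|$, where $|b_1|<1$. By \eqref{eq:triple}, the product $Z\gamma\cdot\Psi$ is entire in $w$ and equals 1 at $w=0$. Integration against $w^j$ over $\T$ gives
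\begin{equation}\label{eq:filter}
 \sum_n\gamma(u+n-j)\psi_n(u)=\begin{cases}1,&j=0,\\0,&j\ge1.\end{cases}
\end{equation}
Each quotient in $\Psi$ is unimodular on $\T$, so
\[
 \sum_n|\psi_n(u)|^2=W(u):=(2r)^{-1/2}e^{2\pi ru^2}|\Pi|^{-2}.
\]
The convex function $\frac{\pi r}6-\frac12\log(2r)$ is at most $0.505$ on $[\sqrt3/2,5/2]$. By \eqref{eq:small}, it follows that $\exp\int_I\log W\le e^{0.514}<1.7$. Choose $P$ as in Lemma~\ref{lem:szego} with $\int_I|P|^2W<1.7$. Next, choose a smooth $\chi\ge0$ supported in $[-\frac12-2\kappa,\frac12-\kappa]$ with $\sum_n\chi(u+n)=1$. For small $\kappa>0$ we have $\int_\R\chi|P|^2W<1.8$. Define $\varphi$ by
\[
 \overline{\varphi(u)}=P(u)\sum_n\chi(u-n)\psi_n(u-n).
\]
The sum is a convex combination, so $\norm\varphi^2\le\int_\R\chi|P|^2W<1.8$. Moreover,
\[
 \int_\R e^{2\pi ilu}\gamma(u-j)\overline{\varphi(u)}\,du=\int_\R\chi(u)P(u)e^{2\pi ilu}\sum_n\gamma(u+n-j)\psi_n(u)\,du .
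\]
By \eqref{eq:filter}, this vanishes for $j\ge1$. For $j=0$ it equals $\int_IP(u)e^{2\pi ilu}du$, which is 1 for $l=0$ and 0 for $l\ge1$. By \eqref{eq:U}, the function $f=U_1^{-1}\varphi$ has the required norm and values.

Cauchy's estimates show that $\psi_n,\psi_n',\psi_n''$ decay exponentially in $|n|$, uniformly on the support of $\chi$. Hence $f,f',f''$ decay exponentially, and two integrations by parts give the bound on $Vf$. The same $P$ and $\chi$ work for all nearby shapes, with uniform bounds. The shapes range over a compact set, so $C$ and $\eta$ can be chosen absolute.
\end{proof}

\textbf{Proof strategy.} We sort the events by width, and width 0 is settled by Lemma~\ref{lem:column}. At density $1+\eps$, an event of bounded width is a small perturbation of one at density 1, so Lemma~\ref{lem:critical} applies. A wide event is tested at both ends with nearly orthogonal copies of the vector from Lemma~\ref{lem:test}. When this vector is transferred to density $1+\eps$, it picks up an error $e^{-c/\eps}$ from the other coefficients. This is the only step in the proof of Theorem~\ref{thm:main} that uses the bound $|e_\lambda|\le A$.

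\section{Results}
\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Choose $v\in\cA-\cA$ with $|v|=1$ and a shortest vector $\lambda\in\Lambda$. Then $\norm{vg_0-vg_\lambda}^2=2-2q$ by \eqref{eq:gram}. So $d(\Lambda,\cA)<1$ if $\ell<\ell_*$.

For the rest of this subsection we assume $\ell\ge\ell_*$. By Lemma~\ref{lem:column}, it remains to show that $\norm s\ge1$ for events of positive width.

\begin{proposition}\label{pro:sub}
If $\delta\le1$, then every event of positive width satisfies $\norm s^2\ge1.04$.
\end{proposition}
\begin{proof}
For $r\le5/2$ this is Lemma~\ref{lem:critical}. Let $r>5/2$. Denote by $s_j$ the contribution of column $j$ and by $n_j$ the $\ell^2$-norm of its coefficients. By the triple product and $q\le1/2$, we have on $\T$
\[
 \sum_kq^{k^2}w^k\ge\prod_{n\ge1}(1-2^{-2n})(1-2^{1-2n})^2=\sum_k(-1)^k2^{-k^2}\ge0.121 .
\]
Hence $\norm{s_j}^2\ge0.121\,n_j^2$. Poisson summation gives $\sum_lq^{(l+t)^2}\le\sum_lq^{l^2}\le2.13$ for real $t$. So Schur's test yields $|\langle s_j,s_k\rangle|\le2.13\,q^{r^2(j-k)^2}n_jn_k$. Since $2.13\sum_{k\ne0}2^{-25k^2/4}\le0.057$, we get
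\[
 \norm s^2\ge\sum_j\big(\norm{s_j}^2-0.057\,n_j^2\big)\ge0.52\sum_j\norm{s_j}^2 .
\]
At least two columns are occupied, and each has $\norm{s_j}\ge1$ by Lemma~\ref{lem:column}.
\end{proof}

Now let $\delta=1+\eps$ with $0<\eps\le1/16$. Then $r\le\ell_*^{-2}<5/2$. In the next two propositions, $c$ and $C$ denote absolute positive constants.

\begin{proposition}\label{pro:wide}
There are absolute constants $J_0$ and $c_1>0$ such that, for $\eps\le c_1/\log(2A)$, every event of width greater than $J_0$ satisfies $\norm s>1$.
\end{proposition}
\begin{proof}
Take $f$ from Lemma~\ref{lem:test} for $\Gamma=\sqrt\delta\,\Lambda$, and write $Vf(z)=F(z)e^{-\pi|z|^2/2}$. The function
\[
 H(z)=F(\sqrt\delta\,z)\,e^{\pi\eps z^2/2}e^{-\pi|z|^2/2}
\]
is weighted entire. It equals 1 at the origin and vanishes on $\Lambda_+\setminus\{0\}$. Also,
\begin{equation}\label{eq:H}
 |H(z)|=|Vf(\sqrt\delta\,z)|\,e^{\pi\eps x^2}\le Ce^{-\eta|x|+\pi\eps x^2}(1+|\omega|)^{-2}.
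\end{equation}
Put $R=\eta/(2\pi\eps)$. On the strip $|x|\le R$, the function $|H|$ is bounded by the integrable function $M(z)=Ce^{-\eta|x|/2}(1+|\omega|)^{-2}$. Define
\[
 f_\eps=\int_{|x|\le R}\overline{H(z)}\,g_z\,dz,\qquad\text{so that}\qquad Vf_\eps(w)=\int_{|x|\le R}H(z)\langle g_w,g_z\rangle\,dz .
\]
On the strip we have $e^{2\pi\eps x^2}\le1+2\pi\eps x^2e^{\eta|x|}$. Lemma~\ref{lem:barg} and \eqref{eq:H} therefore give
\begin{equation}\label{eq:norm}
 \norm{f_\eps}^2\le\int_{|x|\le R}|H|^2\,dz\le1.8+C\eps .
\end{equation}

We claim that
\begin{equation}\label{eq:leak}
 |Vf_\eps(0)-1|+\sum_{\lambda\in\Lambda_+\setminus\{0\}}|Vf_\eps(\lambda)|\le Ce^{-c/\eps}.
\end{equation}
Since $\ell\ge\ell_*$, we have $\sum_{\lambda\in\Lambda}e^{-\pi|z-\lambda|^2/4}\le C$ for all $z$. By \eqref{eq:H}, we may let the radius in \eqref{eq:mean} tend to infinity. This gives
\[
 H(\lambda)-Vf_\eps(\lambda)=\int_{|x|>R}H(z)\langle g_\lambda,g_z\rangle\,dz .
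\]
If $|\re\lambda|\le R/2$ and $|x|>R$, then $|z-\lambda|\ge|x|/2$. As $\eps\le1/16$,
\[
 \sum_{|\re\lambda|\le R/2}|H(\lambda)-Vf_\eps(\lambda)|\le C\int_{|x|>R}|H(z)|e^{-\pi x^2/16}\,dz\le Ce^{-\eta R}.
\]
If $|\re\lambda|>R/2$, then $1\le e^{\eta(|x|+|z-\lambda|-R/2)/4}$ for every $z$. Hence
\[
 \sum_{|\re\lambda|>R/2}|Vf_\eps(\lambda)|\le Ce^{-\eta R/8}\int_\C M(z)e^{\eta|x|/4}\,dz\le Ce^{-\eta R/8}.
\]
These two estimates prove \eqref{eq:leak}.

Given an event, put $f^-=\rho(\lambda^-)f_\eps$ and $f^+=\rho(\lambda^+)\check f_\eps$, where $\check f_\eps(t)=f_\eps(-t)$. Then
\[
 |\langle g_\lambda,f^-\rangle|=|Vf_\eps(\lambda-\lambda^-)|,\qquad|\langle g_\lambda,f^+\rangle|=|Vf_\eps(\lambda^+-\lambda)| .
\]
For $\lambda$ in the support, both arguments lie in $\Lambda_+$. If $c_1$ is small enough, \eqref{eq:norm} and \eqref{eq:leak} give
\[
 \norm{f^\pm}^2\le1.81,\qquad|\langle s,f^\pm\rangle|\ge1-CAe^{-c/\eps}\ge0.99 .
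\]
Finally,
\[
 |\langle f^-,f^+\rangle|\le\iint M(z)M(z')\,e^{-\pi|z+z'+\lambda^--\lambda^+|^2/2}\,dz\,dz' .
\]
By dominated convergence, this is at most $0.01$ once the width exceeds an absolute constant $J_0$. The Gram matrix of $f^-$ and $f^+$ then has norm at most $1.82$. Therefore $\norm s^2\ge2\cdot0.99^2/1.82>1$.
\end{proof}

\begin{proposition}\label{pro:narrow}
There is an absolute constant $c_2>0$ such that, for $\eps\le c_2$, every event of width $J$ with $1\le J\le J_0$ satisfies $\norm s>1$.
\end{proposition}
\begin{proof}
Translate the event to the columns $0,\dots,J$. We compare \eqref{eq:Us} with
\[
 s_1(u)=\sum_{j=0}^JE_j(u)\gamma(u-j),
\]
formed with the same polynomials $E_j$. By \eqref{eq:U}, $U_1^{-1}s_1$ is the signal of an event on $\Gamma$. So $\norm{s_1}^2\ge1.04$ by Lemma~\ref{lem:critical}.

For $0\le j\le J_0$ and all $u$ we have $\sum_n|\gamma_\delta(u+n-j/\delta)-\gamma(u+n-j)|^2\le C\eps^2$. Since the $E_j$ are periodic, this gives
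\[
 \norm{U_\delta s-s_1}^2\le C\eps^2\sum_j\int_I|E_j|^2\,du .
\]
By \eqref{eq:triple}, the function $Z\gamma(u,\cdot)$ has at most one zero on $\T$. So the Toeplitz matrix of size $J+1$ with symbol $|Z\gamma(u,\cdot)|^2$ is positive definite. It depends continuously on $(u,r,\sigma)$, which ranges over a compact set. Hence $\norm{s_1}^2\ge c\sum_j\int_I|E_j|^2\,du$. We conclude that $\norm s\ge(1-C\eps)\norm{s_1}>1$ for small $\eps$.
\end{proof}

Propositions~\ref{pro:sub}, \ref{pro:wide} and \ref{pro:narrow} prove Theorem~\ref{thm:main}, with $c_0=\min\{c_1,c_2\log2,(\log2)/16\}$.

\subsection{Loss of distance for large constellations}\label{sec:fail}
The upper bound compares the number of signals supported in a disc with the number of dimensions they occupy.

\begin{proof}[Proof of Theorem~\ref{thm:exp}(ii)]
Put $L=\log N\ge1$ and
\[
 m=8DL^3,\qquad t=8DL^2,\qquad n=\lceil Dm\rceil,\qquad K=\lceil m+t\rceil .
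\]
If every disc of area $m$ contained at most $n-1$ points of $\Lambda$, averaging over the centers would give $D\le(n-1)/m<D$. So some disc of area $m$, with center $z_0$, contains $n$ points of $\Lambda$. We use only these points.

Let $h_k$ be the Hermite functions, and let $P_K$ be the orthogonal projection onto the span of $\rho(z_0)h_k$, $0\le k<K$. By \cite[Chap.~3.4]{Gro01}, the numbers $|\langle g_\lambda,\rho(z_0)h_k\rangle|^2$, $k\ge0$, form the Poisson distribution with mean $\pi|\lambda-z_0|^2\le m$. As $t\le m$, Chernoff's bound gives
\[
 \norm{g_\lambda-P_Kg_\lambda}\le e^{-t^2/(8m)}=N^{-D}.
\]
The $N^{2n}$ signals with coefficients in $\cQ_N$ are projected into a ball of radius $2nN$ in $\C^K$. If the projections are pairwise at distance at least $d'>0$, comparison of volumes gives $N^{n/K}\le1+4nN/d'\le8nN/d'$. So two of them are at distance at most $8nN^{1-n/K}$. The coefficients of the difference of these two signals are bounded by $2N$. Hence
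\[
 d(\Lambda,\cQ_N)\le8nN^{1-n/K}+2nN^{1-D}.
\]
The claim follows from $n/K\ge Dm/(m+2t)\ge D-2D/L$ and $n\le9D^2L^3$.
\end{proof}

\begin{remark}\label{rem:limit}
Let $\Gamma$ have density $1$ and $\ell(\Gamma)>\ell_*$. Theorem~\ref{thm:main} and Theorem~\ref{thm:exp}(ii) give
\[
 \frac{c(\Gamma)}{\log N}\le\delta_*(\Gamma,\cQ_N)-1\le(3+o(1))\frac{\log\log N}{\log N},\qquad N\to\infty .
\]
We do not know whether the factor $\log\log N$ is needed. For a fixed constellation on the square lattice, we only obtain $1<\delta_*\le\ell_*^{-2}=2.266\ldots$
\end{remark}

\subsection{Beyond the Mazo limit}\label{sec:beyond}
We again read off an extreme coefficient. Now the test function vanishes only at those points of the event that lie in a strip, and it is small on the far side of the strip. In exchange, it is large on the side that contains no points of the event.

\begin{proof}[Proof of Theorem~\ref{thm:exp}(i)]
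Choose $\beta_0\in(D,\beta)$. Then choose $\theta\in(0,1/2)$ so small that
\[
 a=1-2\theta,\qquad b=\beta_0-1+2\theta\qquad\text{satisfy}\qquad b/a<\beta-1 .
\]
Let $\varrho$ be the separation constant of $\Lambda$. Fix $r_0\ge\varrho$ such that every disc of radius $r_0$ contains at most $\beta_0\pi r_0^2$ points of $\Lambda$. Constants $C\ge1$ depend only on these choices.

Translate a given event so that its support $S$ contains $0$ and lies in the half-plane $x\ge0$. Let $R>0$, and put $S_R=\{\lambda\in S\mid\re\lambda\le R\}$ and $I_R=(-r_0,R+r_0)$.

\smallskip
\emph{The weight.} Let $k(z)=\log(|z|/r_0)+(1-|z|^2/r_0^2)/2$ for $|z|<r_0$, and let $k(z)=0$ otherwise. Then $k\le0$, and $\Delta k$ is a point mass $2\pi$ at the origin minus $(2/r_0^2)\mathbf 1_{B(0,r_0)}$. So $v(z)=\sum_{\lambda\in S_R}k(z-\lambda)$ satisfies
\[
 v\le0,\qquad\Delta v\ge-2\pi\beta_0\mathbf 1_{I_R}(x).
\]
Let $p\in C^1(\R)$ equal $\pi b(x^2-2Rx)$ on $I_R$ and satisfy $p''=-2\pi a$ outside $I_R$. Put
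\[
 \Phi(z)=\frac\pi2|z|^2+p(x)+\psi(\omega),\qquad\psi(\omega)=-2\pi\theta\sqrt{1+\omega^2}.
\]
Since $\psi''\ge-2\pi\theta$, the choice of $a$ and $b$ gives $\Delta(\Phi+v)\ge2\pi\theta$ on $\C$.

To the left of $I_R$, the maximum of $p$ is $p(-r_0)+\pi b^2(R+r_0)^2/a$. For $x\ge R-r_0$, the quantity $p(x)+\pi bR^2$ depends only on $x-R$, and it tends to $-\infty$ quadratically. Consequently,
\begin{equation}\label{eq:p}
 \max p\le\frac{\pi b^2R^2}a+C(R+1),\qquad\int_{x>R-r_0}e^{2p(x)+2\psi(\omega)}\,dz\le Ce^{-2\pi bR^2}.
\end{equation}

\smallskip
\emph{The test function.} Fix a smooth function $\chi$ supported in $B(0,\varrho/2)$ and equal to 1 on $B(0,\varrho/4)$. On the support of $\chi$ we have $|e^{-2\pi bRz}|e^{-\Phi(z)}\le C$, because the terms containing $R$ cancel. On the support of $\bar\partial\chi$ we have $v\ge-C$. Lemma~\ref{lem:hor} gives a smooth $Y$ with
\[
 \bar\partial Y=e^{-2\pi bRz}\,\bar\partial\chi,\qquad\int_\C|Y|^2e^{-2\Phi-2v}\,dz\le C .
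\]
The function $e^{-2v}$ is not integrable near any point of $S_R$, so $Y$ vanishes on $S_R$. Thus
\[
 H(z)=\big(e^{-2\pi bRz}\chi(z)-Y(z)\big)e^{-\pi|z|^2/2}
\]
is weighted entire, equals 1 at the origin, and vanishes on $S_R\setminus\{0\}$. As $v\le0$, we have $\int|H|^2e^{-2p-2\psi}\le C$. By Lemma~\ref{lem:barg}, $H=Vf$ for some $f$ with $\norm f\le Ce^{\max p}$.

Apply \eqref{eq:mean} on the disjoint discs $B(\lambda,\varrho/2)$, and then use the Cauchy--Schwarz inequality and \eqref{eq:p}. This gives
\[
 \sum_{\lambda\in S\setminus S_R}|H(\lambda)|\le C\int_{x>R-r_0}|H|\,dz\le C_1e^{-\pi bR^2},
\]
with $C_1\ge1$ independent of $R$ and of the event. Now choose $R$ by $\pi bR^2=\log(2C_1A)$. Then
\[
 |\langle s,f\rangle|=\Big|\sum_{\lambda\in S}e_\lambda H(\lambda)\Big|\ge1-AC_1e^{-\pi bR^2}=\frac12 .
\]
By \eqref{eq:p}, we conclude that
\[
 \norm s\ge\frac1{2\norm f}\ge C^{-1}A^{-b/a}e^{-C\sqrt{\log(2A)}}.
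\]
Since $b/a<\beta-1$, the right-hand side is at least $c(\Lambda,\beta)A^{1-\beta}$.
\end{proof}

\end{document}
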